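\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\newcommand{\sph}{\mathbb S^d}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Stability for the sum of geodesic distances]{Sharp stability for the sum of geodesic distances on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hemisphere Stolarsky principle of Bilyk, Dai, and Matzke shows that the sum of normalized geodesic distances between $N$ points of $\sph$ is at most $N^2/2$, and it identifies the maximizers. We prove a stability version of this theorem: any configuration can be turned into a maximizer by a total displacement which is at most a constant multiple of its deficit, and the constant does not depend on $N$. For even $N$ we find the optimal modulus of stability over the whole range of deficits. The main step is a Euclidean inequality, which bounds the length of the shortest matching between two $N$-point sets linearly by their distance energy. We also show that every local maximizer of the sum of geodesic distances is global.
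\end{abstract}

\maketitle

\section{Introduction and main results}

Extremal problems for points on the sphere are usually posed in terms of a discrepancy or an energy, and identities of Stolarsky type \cite{St} translate between the two. Once such an identity has determined the extremal configurations, one would like to know whether nearly extremal configurations are close to them. We answer this question for the sum of geodesic distances.

Let $Z=\{z_1,\dots,z_N\}\subset\sph$, with repetitions allowed. Put $d(x,y)=\frac1\pi\arccos(x\cdot y)$ and $S_Z(u)=\sum_i\sign(u\cdot z_i)$. The hemisphere Stolarsky principle of Bilyk, Dai, and Matzke \cite{BDM}, who note that Skriganov found it independently, can be written as
\begin{equation}\label{stol}
\Delta(Z):=\frac{N^2}2-\sum_{i,j=1}^N d(z_i,z_j)=\frac12\int_{\sph}S_Z^2\,d\sigma .
\end{equation}
Thus $Z$ maximizes the sum exactly when $|S_Z|\le1$ almost everywhere. It is shown in \cite{BDM} that for even $N$ the maximizers are the centrally symmetric sets, and that for odd $N$ they are the unions of a symmetric set with a maximizer lying on a great circle. We measure the distance to these configurations by
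\[
\rho(Z)=\min\Big\{\sum_{i=1}^N d(z_i,y_i):\ \{y_1,\dots,y_N\}\text{ is a maximizer}\Big\}.
\]

In \S\ref{Eucl} we prove that any $2N$ points of $\R^n$ satisfy
\begin{equation}\label{match}
\min_{\pi}\sum_i|x_i-y_{\pi(i)}|\le C_n\Big(\sum_{i,j}|x_i-y_j|-\sum_{i<j}|x_i-x_j|-\sum_{i<j}|y_i-y_j|\Big),
\end{equation}
where $\pi$ runs over permutations (Theorem \ref{tEucl}).

In \S\ref{Stab} we deduce the main result, Theorem \ref{tStab}:
\[
\rho(Z)\le C_d\min\big\{\Delta(Z),\ \big(N^{d-1}\Delta(Z)\big)^{1/(d+1)}\big\}.
\]
The linear bound is the new part; the second bound comes from a standard smoothing argument. We also show the following:
\begin{itemize}
\item[$\circ$] for even $N$ the estimate is sharp, up to the constant, at every size of the deficit;
\item[$\circ$] for odd $N$ and $d\ge2$, one cannot replace $\Delta$ by the gap $\Delta-\frac12$ to the maximal value, nor by any modulus of continuity of that gap which is independent of $N$;
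\item[$\circ$] the constant in the linear bound is at least of order $\sqrt d$.
\end{itemize}
Our value of $C_d$ is much larger than $\sqrt d$, and we do not determine the true growth in $d$.

In \S\ref{Loc} we show that all local maximizers are global, so the classification in \cite{BDM} applies to them too. The appendix, \S\ref{App}, contains an approximation lemma.

The difficulty in \eqref{match} is screening: a long matched pair can be hidden from the energy by a cloud of short pairs of the opposite orientation, and this can recur at many scales. Estimating each scale separately loses a logarithm. We instead regard the optimal matching as a flow and follow its averages through the scales. We first show that little flow passes between the dilute and the concentrated regime unless the energy pays for it. We then show that the concentrated part follows curves of controlled length, on which the traveling salesman theorem of Jones and Okikiolu lets us sum over the scales. The stopping-time framework is borrowed from the theory of uniform rectifiability \cite{DS}.

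Throughout, $\sigma$ is the normalized surface measure and $|x|$ is the Euclidean norm. Constants implied by $\lesssim$ depend only on the dimension. We write $r_k=2^{-k}$ for $k\in\mathbb Z$, and $\cD_k$ for the dyadic cubes of side $r_k$. A cube $Q$ has side $r_Q$, center $c_Q$ and parent $\widehat Q$, and $aQ$ is the concentric cube of side $ar_Q$.

\section{Euclidean distances and optimal matchings}\label{Eucl}

Given $x_1,\dots,x_N,y_1,\dots,y_N\in\R^n$, put
\[
\nu=\sum_i(\delta_{x_i}-\delta_{y_i}),\qquad W=\min_\pi\sum_i|x_i-y_{\pi(i)}|,\qquad E=-\frac12\iint|x-y|\,d\nu(x)\,d\nu(y).
\]
Then $E$ is the expression in parentheses in \eqref{match}.

\begin{theorem}[Matching inequality]\label{tEucl}
We have $W\le C_nE$, where $C_n$ depends only on $n$.
\end{theorem}

The inequality $E\ge0$ is classical. Alexander \cite{Al} (see also Ball \cite{Ba}) bounded $E$ from below by a multiple of $N$ times the least distance among the $2N$ points. The quantities $W/N$ and $E/N^2$ are the Wasserstein distance and, up to normalization, the squared energy distance of two empirical measures. For general measures, under support or moment conditions, the first is bounded by a dimension-dependent power of the second; see \cite{HWAH,MD}, and \cite{CFFM,LM} for recent comparisons. Theorem \ref{tEucl} is linear and involves neither $N$, nor the separation, nor the diameter.

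\subsection{The flow and its averages}
We may assume that $n\ge2$, $W>0$, and the identity permutation is optimal. Put $K=100n+1$ and $D=14K\sqrt n$. An integer $\Lambda=\Lambda(n)\ge 2D$ will be fixed in Lemma \ref{curves}, and we put $A=2\Lambda+3$.

Let $J$ be the vector measure obtained by adding the length measures on the segments $[y_i,x_i]$, each multiplied by its unit direction vector. Its total variation is at most $W$, and $\int\nabla u\cdot dJ=\int u\,d\nu$ for $u\in C^1$.

Let $\psi$ be a smooth radial probability density which is positive exactly on $\{|x|<\frac12\}$. Put $\psi_k(x)=r_k^{-n}\psi(x/r_k)$ and $\varphi_k=\psi_k*\psi_{k+1}*\cdots$. The functions $\varphi_k$ are dilates of one smooth function and are supported in $\{|x|\le r_k\}$. With $J_k=J*\varphi_k$ and $\nu_k=\nu*\varphi_k$ we have
\[
J_k=J_{k+1}*\psi_k,\qquad \int\nabla u\cdot J_k=\int u\,\nu_k,\qquad a_k:=|J_{k+1}|*\psi_k-|J_k|\ge0 .
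\]
For $Q\in\cD_k$ we define the local energy and the local cancellation by
\[
E(Q)=r_k^{n+1}\int_{AQ}(\nu_k^2+\nu_{k+1}^2),\qquad
\alpha(Q)=\min_{|e|=1}\int_{AQ}(|J_k|-e\cdot J_k)+\sum_{j\ge0}2^{-j}\int_{AQ}a_{k+j}.
\]

\begin{lemma}\label{sums}
Summing over all dyadic cubes, $\sum E(Q)\lesssim E$ and $\sum\alpha(Q)\lesssim W$.
\end{lemma}

\begin{proof}
Since $|x|=c\int(1-\cos x\cdot\xi)|\xi|^{-n-1}d\xi$, the energy $E$ is a constant multiple of $\int|\widehat\nu|^2|\xi|^{-n-1}d\xi$. The first bound follows from $\sum_kr_k^{n+1}|\widehat\varphi_0(r_k\xi)|^2\lesssim|\xi|^{-n-1}$.

Next, $\int a_k=\|J_{k+1}\|_1-\|J_k\|_1$, so $\sum_k\int a_k\le W$. Choose $p=p(n)$ so that $\Psi=\psi_{k-p}*\dots*\psi_{k-1}$ satisfies $\Psi(x-y)\gtrsim r_k^{-n}$ for $x\in Q\in\cD_k$ and $y\in AQ$. If $e\cdot J_{k-p}(x)=|J_{k-p}(x)|$ and $|e|=1$, then
\[
r_k^{-n}\int_{AQ}(|J_k|-e\cdot J_k)\lesssim\Psi*|J_k|(x)-|J_{k-p}(x)|.
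\]
Integrating in $x$, we see that the minima in $\alpha(Q)$, $Q\in\cD_k$, add up to $\lesssim\|J_k\|_1-\|J_{k-p}\|_1$. The sum over $k$ telescopes.
\end{proof}

We shall twice use the following way of passing from one scale to the next. Let $\Omega'\subset\Omega$ be bounded Borel sets with $\dist(\Omega',\Omega^c)\ge Kr_k/5$. Put
\[
O=\{x:\dist(x,\Omega^c)>r_k\},\qquad w=\one_\Omega*\psi_k-\one_{\Omega'},
\]
so that $w\ge0$, and $w=1$ on $O\setminus\Omega'$. Take a smooth cutoff $0\le\omega\le1$, compactly supported in $O$ and equal to $1$ near $\Omega'$, with $|\nabla\omega|\le10/(Kr_k)$. If $u,\tilde u\in C^1$ and $\tilde u-u*\psi_k$ is compactly supported in $O$, then
\begin{equation}\label{transfer}
\int_\Omega\nabla u\cdot J_k+\int(\tilde u-u*\psi_k)\,\nu_{k+1}=\int V\cdot J_{k+1},\qquad
V=\begin{cases}\nabla\tilde u&\text{on }O,\\ (\one_\Omega\nabla u)*\psi_k&\text{off }O.\end{cases}
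\end{equation}
Indeed, the two terms on the left are the integrals of $J_{k+1}$ against $(\one_\Omega\nabla u)*\psi_k$ and $\nabla(\tilde u-u*\psi_k)$.

\subsection{A stopping-time construction}
Fix a last generation $k^*$, which will eventually tend to infinity, and consider cubes $Q\in\cD_k$ with $k\le k^*$. Put $\theta(Q)=r_k^{-1}\int_Q|J_k|$. Let $0<\tau\le\kappa$ and $\lambda=\kappa\tau$, where $\kappa=\kappa(n)\le7^{-n}/4$ is fixed in the next lemma. We call $Q$
\begin{itemize}
\item[$\circ$] \emph{strong} if $\theta(Q)\ge\tau$, and \emph{heavy} if $\theta(Q)\ge\lambda$;
\item[$\circ$] \emph{quiet} if $3KQ$ contains no heavy cube of $\cD_k$;
\item[$\circ$] \emph{attached} if $Q\subset6KQ'$ for some active $Q'\in\cD_{k-1}$;
\item[$\circ$] \emph{active} if it is strong, or both heavy and attached;
\item[$\circ$] a \emph{root} if it is strong and not attached.
\end{itemize}
Since $\theta(Q)\le W/r_Q$ and $J$ has compact support, only finitely many cubes are heavy. In particular the recursion is well defined. Let $s=s(\tau)$ be the sum of the sides of the roots.

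\begin{lemma}\label{roots}
If $\kappa$ is small enough, then for every integer $P\ge1$ at least one of the values $\tau=\kappa,\kappa^2,\dots,\kappa^P$ satisfies
\[
\tau s\lesssim\frac{W+\kappa^{-P}E}{P}.
\]
\end{lemma}

\begin{proof}
Until $\kappa$ is fixed in Step 3, the implied constants do not depend on it.

\emph{Step 1: the ancestors of a root.} Let $T$ be a root and $R$ its smallest quiet ancestor. We claim:
\begin{equation}\label{noact}
\text{if $T\subsetneq U\subset R$, then $3KU$ contains no active cube of side $r_U$.}
\end{equation}
Suppose that $Q$ is such a cube; then $3KU\subset6KQ$. Let $U'$ be the child of $U$ containing $T$. If $U'\ne T$, then $U'$ is not quiet, so $3KU'$ contains a heavy cube of side $r_{U'}$. That cube is attached, hence active. Repeating the argument until $U'=T$, we find that $T$ is attached, a contradiction.

If $R\in\cD_k$ is the parent of $T$, then
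\[
\tau r_T\le\int_T|J_{k+1}|\le\int_{3R}(|J_k|+a_k)\le3^n\lambda r_R+\alpha(R),
\]
and therefore
\begin{equation}\label{jump}
\tau r_T\le2\alpha(\widehat T).
\end{equation}

Now fix a quiet cube $R$. Let $\cT$ consist of the roots, other than children of $R$, whose smallest quiet ancestor is $R$, and assume that $\cT\ne\emptyset$. Let $\cU$ consist of the dyadic cubes $U$ with $T\subsetneq U\subset\widehat R$ for some $T\in\cT$. Put
\[
s_R=\sum_{T\in\cT}r_T,\qquad \alpha_R=\sum_{U\in\cU}\alpha(U),\qquad E_R=\sum_{U\in\cU}E(U).
\]
In Steps 2 and 3 we prove
\begin{equation}\label{tree}
\tau s_R\lesssim\alpha_R+E_R/\tau .
\end{equation}

\emph{Step 2: a test function.} Let $e$ attain the minimum in $\alpha(\widehat R)$, and let $dv$ be the uniform probability measure on $\Sigma=\{v\in\mathbb S^{n-1}:v\cdot e\ge\frac12\}$. Fix a continuous, compactly supported $\zeta:\R\to[0,1]$ equal to $1$ on $[-2\sqrt n,2\sqrt n]$, and set
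\begin{equation}\label{defg}
h_v(t)=\max_{T\in\cT}\zeta\Big(\frac{t-v\cdot c_T}{r_T}\Big),\qquad g(x)=\int_\Sigma\int_{-\infty}^{v\cdot x}h_v(t)\,dt\,dv .
\end{equation}
Then $\int h_v\lesssim s_R$, $g\in C^1$, and $\nabla g(x)=\int_\Sigma v\,h_v(v\cdot x)\,dv$. Hence
\begin{equation}\label{propg}
0\le g\lesssim s_R,\qquad |\nabla g|\le1,\qquad e\cdot\nabla g\ge\tfrac12|\nabla g|,\qquad \int_{K\widehat R}|\nabla g|\lesssim s_Rr_R^{n-1}.
\end{equation}
Moreover, $\nabla g=ce$ on $3T$ for each $T\in\cT$, with a constant $c\ge\frac12$.

Let $r_U\beta(U)$ be the distance from $g$ to the affine functions in $L^\infty(2KU)$. We claim that
\begin{equation}\label{betag}
\sum_{U\in\cU}r_U\beta(U)^2\lesssim s_R/\kappa+\alpha_R/\lambda .
\end{equation}
Let $p_U$ be a best approximation to $g$ in $L^\infty(2KU)$ by polynomials of degree at most $n$, or by constants when $U=\widehat R$. Denote the error by $r_U\gamma(U)$. Then $\gamma(U)\lesssim1$ and $\gamma(\widehat R)\lesssim s_R/r_R$, so Lemma \ref{approx} gives $\sum_{\cU}r_U\gamma(U)^2\lesssim s_R$. By Markov's inequality, $|\nabla^2(p_U-p_{\widehat U})|\lesssim(\gamma(U)+\gamma(\widehat U))/r_U$ on $2KU$. Summing over ancestors and applying Taylor's formula, we get $\beta(U)\lesssim\sum_{U\subset U'\subset\widehat R}(r_U/r_{U'})\gamma(U')$. By Cauchy--Schwarz,
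\begin{equation}\label{marchaud}
\sum_{U\in\cU}r_U\beta(U)^2\lesssim\sum_{U'\in\cU}\gamma(U')^2\sum_{U\in\cU,\ U\subset U'}\frac{r_U^2}{r_{U'}} .
\end{equation}
Let $U'\in\cU\cap\cD_k$ with $U'\subset R$, and let $j\ge1$. The cubes of $\cU\cap\cD_{k+j}$ are not quiet, so
\[
\lambda\sum_{U\in\cU\cap\cD_{k+j},\ U\subset U'}r_U\lesssim\int_{2KU'}|J_{k+j}|\le\int_{3KU'}\big(|J_k|+a_k+\dots+a_{k+j-1}\big).
\]
By \eqref{noact}, $\int_{3KU'}|J_k|\lesssim\tau r_{U'}$. Thus the inner sum in \eqref{marchaud} is $\lesssim r_{U'}/\kappa+\alpha(U')/\lambda$. The inner sum for $\widehat R$ is comparable to that for $R$. This proves \eqref{betag}.

\emph{Step 3: testing the flow.} Let $\widehat R\in\cD_{k_0}$, and let $\Omega_k$ be the union of the cubes $KU$ with $U\in\cU\cap\cD_k$. Note that $\Omega_{k^*}=\emptyset$. For $k_0\le k<k^*$ we apply \eqref{transfer} with $\Omega=\Omega_k$, $\Omega'=\Omega_{k+1}$, $u=g$, and
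\[
\tilde u(x)=g_k(x)=\int g\big(x+(1-\omega(x))z\big)\psi_k(z)\,dz .
\]
Write $V_k,w_k$ for $V,w$. Since $V_k=\nabla g$ on $\Omega_{k+1}$, summation gives
\begin{equation}\label{tested}
\sum_k\int_{\Omega_{k+1}^c}V_k\cdot J_{k+1}=\int_{K\widehat R}\nabla g\cdot J_{k_0}+\sum_k\int(g_k-g*\psi_k)\,\nu_{k+1}.
\end{equation}

Since $R$ is quiet, $|J_{k_0}|\le|J_{k_0+1}|*\psi_{k_0}\lesssim\lambda r_R^{1-n}$ on $K\widehat R$. By \eqref{propg}, the first term on the right is $\lesssim\lambda s_R$. Both averaging operators preserve affine functions, so $|g_k-g*\psi_k|\le2r_U\beta(U)$ on $KU$ for $U\in\cU\cap\cD_k$. The second term is therefore $\lesssim\sum_{\cU}\big(r_U\beta(U)^2E(U)\big)^{1/2}$.

To bound the left side from below, note that $\nabla g_k(x)$ is an average of vectors $\nabla g(y)-(z\cdot\nabla g(y))\nabla\omega(x)$ with $|z||\nabla\omega|\le\frac1{20}$. By \eqref{propg}, outside $\Omega_{k+1}$ we have $e\cdot V_k\ge\frac14|V_k|$ and $|V_k|\le2w_k$. Every unit vector $e'$ satisfies $|e'-e|\le\frac18+2|e'-e|^2=\frac18+4(1-e\cdot e')$. With $q_k=|J_k|-e\cdot J_k$, it follows that
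\[
V_k\cdot J_{k+1}\ge\tfrac18|V_k||J_{k+1}|-8w_kq_{k+1}\qquad\text{on }\Omega_{k+1}^c .
\]
A root $T\in\cT\cap\cD_{k+1}$ is disjoint from $\Omega_{k+1}$ by \eqref{noact}, and $V_k=ce$ on $T$. So the positive terms contribute at least $\tau s_R/16$ in total. Since $q_{k+1}*\psi_k=q_k+a_k$, the negative terms telescope:
\[
\sum_k\int w_kq_{k+1}=\int_{K\widehat R}q_{k_0}+\sum_k\int_{\Omega_k}a_k\le\alpha_R .
\]
Combining these estimates with \eqref{betag} and \eqref{tested}, we obtain
\[
\tau s_R\lesssim\kappa\tau s_R+\alpha_R+\big((s_R/\kappa+\alpha_R/\lambda)E_R\big)^{1/2}.
\]
We now fix $\kappa$ so small that the first term can be absorbed. Young's inequality yields \eqref{tree}.

\emph{Step 4: the choice of $\tau$.} For a given $\tau$, a cube $U$ belongs to at most $1+2^n$ families $\cU$, because $R$ is either a child of $U$ or the smallest quiet cube containing $U$. If $U$ belongs to such a family, then $U$, a child of $U$, or a grandchild of $U$ lies strictly between a root in $\cT$ and $R$. Call this cube $U'$. It is not quiet, so by \eqref{noact} the maximum of $\theta$ over the cubes of side $r_{U'}$ in $3KU'$ lies in $[\kappa\tau,\tau)$. These intervals are disjoint for $\tau=\kappa,\dots,\kappa^P$, so each $U$ occurs for a bounded number of these values.

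We sum \eqref{tree} over all $R$ and all $P$ values of $\tau$. For a fixed cube $T$, the values of $\tau r_T$ satisfying \eqref{jump} add up to at most $4\alpha(\widehat T)$. By Lemma \ref{sums}, $\sum_\tau\tau s(\tau)\lesssim W+\kappa^{-P}E$, and the lemma follows.
\end{proof}

From now on $\tau$ is the value given by Lemma \ref{roots}. Let $G_k$ be the union of the cubes $24KQ$ over the active $Q\in\cD_k$. For $k<k^*$, let $G_k^+$ be the union of $G_k$ and the cubes $24K\widehat T$ over the roots $T\in\cD_{k+1}$. An active cube is attached or is a root, so $G_{k+1}$ lies at distance at least $3Kr_k$ from the complement of $G_k^+$. We now write $w_k=\one_{G_k^+}*\psi_k-\one_{G_{k+1}}$ and
\[
b_k=\int w_k|J_{k+1}|,\qquad b_k'=\int_{G_k^+\setminus G_k}|J_k|,\qquad m_k=\int_{G_k^c}|J_k| .
\]
Below, $o(1)$ refers to $k^*\to\infty$, with $P$ and the points fixed.

\begin{lemma}\label{balance}
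We have $m_{k^*}=o(1)$ and $\sum_{k<k^*}(b_k+b_k')\lesssim\tau s+o(1)$.
\end{lemma}

\begin{proof}
After subdivision, $J$ consists of finitely many segments which meet only at endpoints and carry nonzero \emph{integer} multiplicities. Put $r=r_{k^*}$. Suppose that $x\in\operatorname{supp}J_{k^*}$ is at distance at least $C_Jr$ from all endpoints, where $C_J$ is large in terms of $J$. Then only one segment contributes near $x$, and $\int_{|y-x|\le3r}|J_{k^*}|\ge r$. So a strong cube of $\cD_{k^*}$ lies within $3r$ of $x$, and $x\in G_{k^*}$. The remaining points carry mass $o(1)$.

No strong cube of $\cD_k$ meets $G_k^c$, which gives $\sum b_k'\lesssim\tau s$. Finally,
\[
m_k-b_k'\le\int(1-\one_{G_k^+}*\psi_k)|J_{k+1}|=m_{k+1}-b_k ,
\]
and hence $\sum b_k\le\sum b_k'+m_{k^*}$.
\end{proof}

\subsection{Curves through the active cubes}
The next lemma is related to the rectifiability criteria based on approximation by unions of lines \cite{DS,AV}. We give a direct proof.

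\begin{lemma}\label{curves}
If $\Lambda$ is large enough, there is a finite union of segments $\Gamma$ of length
\[
|\Gamma|\lesssim\Big(W+\sum b_k\Big)\Big/\tau+E/\tau^2,
\]
and for each active cube $Q$ there is a connected component $\Gamma_Q$ of $\Gamma$, such that:
\begin{enumerate}[(a)]
\item $\dist(c_Q,\Gamma_Q)\le Dr_Q$ and $\diam\Gamma_Q\ge\Lambda r_Q$;
\item $\Gamma_Q=\Gamma_{Q'}$ whenever $r_Q\le r_{Q'}\le8r_Q$ and $|c_Q-c_{Q'}|\le20Dr_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta>0$ be small in terms of $n$ and $\Lambda$. Call an active cube $Q\in\cD_k$ \emph{good} if $k<k^*$ and, with $r=r_k$,
\[
\alpha(Q)\le\eta\lambda r,\qquad E(Q)\le\eta^2\lambda^2r,\qquad \int_{AQ}w_k|J_{k+1}|\le\eta\lambda r .
\]
Call the other active cubes \emph{bad}. The heavy cubes of $\cD_{k^*}$ have total side at most $W/\lambda$. By Lemma \ref{sums}, the total side of the bad cubes therefore satisfies the bound claimed for $|\Gamma|$.

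\emph{Step 1: a good cube lies on a chain of smaller active cubes.} Let $Q\in\cD_k$ be good, and let $e$ attain the minimum in $\alpha(Q)$. Take a smooth $\chi$ with $\one_Q\le\chi\le\one_{2Q}$ and $|\nabla\chi|\lesssim1/r$. For $|t|\le\Lambda r$ put $\chi_t=\chi(\cdot-te)$ and
\[
Y(t)=2\eta+\frac1{\lambda r}\int\chi_t^2\,e\cdot J_k .
\]
Then $Y(0)\ge1$, $Y\ge\eta$, and $\int\chi_t^2|J_k|\le\lambda rY(t)$. Write $J_k^\perp=J_k-(e\cdot J_k)e$. The identity $\int\nabla(\chi_t^2)\cdot J_k=\int\chi_t^2\nu_k$ gives
\[
\lambda r\,Y'(t)=-\int\chi_t^2\nu_k+2\int\chi_t\nabla\chi_t\cdot J_k^\perp .
\]
Since $|J_k^\perp|^2\le2|J_k|(|J_k|-e\cdot J_k)$, Cauchy--Schwarz yields $r|Y'|\lesssim\eta+\sqrt{\eta Y}\lesssim\sqrt{\eta Y}$. So $\sqrt Y$ varies by $\lesssim\Lambda\sqrt\eta$, and for small $\eta$ we get
\[
\int_{3Q+te}|J_{k+1}|\ge\int\chi_t^2|J_k|\ge\lambda r/2\qquad(|t|\le\Lambda r).
\]
By the third condition on good cubes, $w_k$ is not identically $1$ on $3Q+te$. Hence $3Q+te$ meets $G_{k+1}$, provided that $\one_{G_k^+}*\psi_k=1$ on it. This proviso holds for $t=0$. It also holds for $t\pm r$ whenever $3Q+te$ meets $G_{k+1}$, because of the margin $3Kr$. By induction, for each integer $|j|\le\Lambda$ there is an active $Q_j\in\cD_{k+1}$ with
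\begin{equation}\label{chain}
|c_{Q_j}-c_Q-jre|\le Dr/2 .
\end{equation}

\emph{Step 2: construction of $\Gamma$.} Start with one segment of length $2\Lambda r_Q$ centered at $c_Q$ for every bad cube $Q$. Write $\pi_v(x)=v\cdot x$, and let $\Phi(F)=\int_{\mathbb S^{n-1}}|\pi_vF|\,d\sigma(v)$ be the mean width of a component $F$. Whenever two distinct components satisfy
\begin{equation}\label{join}
\int_{\mathbb S^{n-1}}|\pi_vF\cap\pi_vF'|\,d\sigma(v)\ge2\dist(F,F'),
\end{equation}
join them by a shortest segment. This lowers the number of components, and it lowers $\sum_F\Phi(F)$ by at least the length added. Initially $\sum_F\Phi(F)$ is at most the total length. So the process stops at a set $\Gamma$ of at most twice the initial length.

Say that a component of $\Gamma$ \emph{serves} $Q$ if, for some unit vector $e$, it passes within $Dr_Q$ of each of the three points $c_Q$ and $c_Q\pm\Lambda r_Qe$. Suppose that $F$ and $F'$ serve cubes $Q$ and $Q'$ as in (b), with directions $e$ and $e'$. Then $\dist(F,F')\le29Dr_Q$. For a set of $v$ of measure at least $\frac12$ we have $|v\cdot e|,|v\cdot e'|\ge c_n>0$. For such $v$ the intervals $\pi_vF$ and $\pi_vF'$ overlap in length at least $(2c_n\Lambda-22D)r_Q$. Fix $\Lambda\ge69D/c_n$. Then \eqref{join} holds, and so $F=F'$.

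It remains to show that every active cube is served, which we do by downward induction on $k$. Bad cubes are served by construction. If $Q$ is good, the previous paragraph shows that consecutive cubes $Q_j$ in \eqref{chain} are served by the same component. This component passes within $Dr/2+Dr/2$ of every point $c_Q+jre$, so it serves $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{tEucl}}
We use the following half of the traveling salesman theorem.

\begin{theorem}[Jones \cite{Jo}, Okikiolu \cite{Ok}]\label{tst}
Let $F\subset\R^{n+1}$ be a compact connected set of finite length. For a dyadic cube $Q\subset\R^{n+1}$ put $\beta_F(Q)=r_Q^{-1}\inf_L\sup_{x\in F\cap3Q}\dist(x,L)$, where $L$ runs over lines. Then $\sum_Qr_Q\beta_F(Q)^2\lesssim\mathcal H^1(F)$.
\end{theorem}

By Kantorovich--Rubinstein duality there is a $1$-Lipschitz function $f$ on $\R^n$ with $\int f\,d\nu=W$. We approximate $f$ at each scale, using its values on $\Gamma$.

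Call a dyadic cube $Q$ \emph{near} if there is an active cube $Q^*$ with $\frac12r_Q\le r_{Q^*}\le2r_Q$ and $|c_Q-c_{Q^*}|\le2Dr_Q$. Fix such a $Q^*$. By Lemma \ref{curves}(a) we can choose $a,b\in\Gamma_{Q^*}$ within $5Dr_Q$ of $c_Q$ with $|a-b|=r_Q$. Let $\ell_Q$ be the affine function which agrees with $f$ at $a$ and $b$ and has gradient parallel to $b-a$. Put
\[
\beta_f(Q)=r_Q^{-1}\inf_L\sup\big\{\dist\big((x,f(x)),L\big):\ x\in\Gamma_{Q^*},\ |x-c_Q|\le6Dr_Q\big\},
\]
where $L$ runs over lines in $\R^{n+1}$. Theorem \ref{tst}, applied to the graph of $f$ over each component of $\Gamma$, gives
\begin{equation}\label{betaf}
\sum_{Q\text{ near}}r_Q\beta_f(Q)^2\lesssim|\Gamma| .
\end{equation}
For all other cubes put $\ell_Q=f(c_Q)$. Let $f_k=\sum_{Q\in\cD_k}\xi_Q\ell_Q$, where $\{\xi_Q\}$ is a smooth partition of unity with $\operatorname{supp}\xi_Q\subset2Q$ and $|\nabla\xi_Q|\lesssim1/r_k$. Since $|\nabla\ell_Q|\le1$ and $|\ell_Q-f|\lesssim r_Q$ on $2Q$, we have $|f_k-f|\lesssim r_k$ and $|\nabla f_k|\lesssim1$.

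Suppose that $k<k^*$ and that $Q\in\cD_k$ meets $G_k^+$. Then every $Q'\in\cD_k\cup\cD_{k+1}$ contained in $5Q$ is near, and by Lemma \ref{curves}(b) it uses the same component as $Q$. The two points of the graph of $f$ which define $\ell_{Q'}$ are therefore within $\lesssim r_k\beta_f(Q)$ of the line through the two points which define $\ell_Q$. Their projections to $\R^n$ are at least $r_k/2$ apart, so $|\ell_{Q'}-\ell_Q|\lesssim r_k\beta_f(Q)$ on $5Q$. As $\ell_Q*\psi_k=\ell_Q$, we conclude that
\[
|f_{k+1}-f_k*\psi_k|\lesssim r_k\beta_f(Q)\quad\text{on }Q .
\]

Apply \eqref{transfer} with $\Omega=G_k^+$, $\Omega'=G_{k+1}$, $u=f_k$ and $\tilde u=f_k*\psi_k+\omega(f_{k+1}-f_k*\psi_k)$. Here $V=\nabla f_{k+1}$ on $G_{k+1}$, and $|V|\lesssim w_k$ elsewhere. For $H_k=\int_{G_k}\nabla f_k\cdot J_k$ we obtain
\[
|H_{k+1}-H_k|\lesssim b_k+b_k'+\sum_{Q\in\cD_k\text{ near}}\big(r_Q\beta_f(Q)^2E(Q)\big)^{1/2}.
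\]
For very negative $k$ we have $H_k=0$. By Lemma \ref{balance}, $H_{k^*}=\int f_{k^*}\nu_{k^*}+o(1)=W+o(1)$. Summing over $k$ and using Lemmas \ref{sums} and \ref{balance} together with \eqref{betaf}, we get
\[
W\lesssim\tau s+(|\Gamma|E)^{1/2}+o(1),
\]
with a constant independent of $P$. Insert the bounds of Lemmas \ref{roots}, \ref{balance} and \ref{curves}, and let $k^*\to\infty$. This gives
\[
W\le\frac{C(n)}P\,W+C(n,P)\Big(E+\sqrt{(W+E)E}\Big).
\]
Taking $P=\lceil2C(n)\rceil$, we conclude that $W\lesssim E$. \qed

\section{Stability for the sum of geodesic distances}\label{Stab}

\begin{theorem}[Sharp stability]\label{tStab}
Let $d\ge1$.
\begin{enumerate}[(i)]
\item Every $N$-point configuration $Z\subset\sph$ satisfies
\[
\rho(Z)\le C_d\min\big\{\Delta(Z),\ (N^{d-1}\Delta(Z))^{1/(d+1)}\big\}.
\]
\item If $N$ is even and $0<t\le N^2$, there is an $N$-point configuration $Z$ with $\Delta(Z)\le t$ and $\rho(Z)\ge c_d\min\{t,(N^{d-1}t)^{1/(d+1)}\}$.
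\item If $\rho(Z)\le C\Delta(Z)$ for all $Z\subset\sph$, then $C\ge c\sqrt d$, where $c>0$ is absolute.
\item If $d\ge2$, then for large odd $N$ there is an $N$-point configuration $Z$ with $\Delta(Z)-\frac12=O(1/N)$ and $\rho(Z)\ge c$.
\end{enumerate}
\end{theorem}

The problem of maximizing the sum of geodesic distances goes back to Fejes T\'oth \cite{FT}. Sperling \cite{Sp} solved it on $\mathbb S^2$ for even $N$. For general $d$, see Kelly \cite{Ke} for the maximal value and \cite{BDM} for the classification of maximizers. For even $N$ that classification is the case $\Delta=0$ of (i). The H\"older bound in (i) is of the type known for general measures \cite{HWAH,MD}, and the linear bound improves on it throughout the range $\Delta\ll N^{1-1/d}$. For example, a bounded deficit forces a bounded total displacement, whereas the H\"older bound allows $N^{(d-1)/(d+1)}$.

\begin{proof}
(i) We use \S\ref{Eucl} with $n=d+1$, $x_i=z_i$ and $y_i=-z_i$. Writing $t_{ij}=z_i\cdot z_j$, we have
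\[
E=\sum_{i,j}\big(\sqrt{2+2t_{ij}}-\sqrt{2-2t_{ij}}\big),\qquad \Delta=\frac1\pi\sum_{i,j}\arcsin t_{ij}.
\]
Both functions of $t_{ij}$ are odd, and their Taylor coefficients of odd order $m$ are positive and comparable to $m^{-3/2}$. Since $\sum_{i,j}t_{ij}^m=\|\sum_iz_i^{\otimes m}\|^2\ge0$, it follows that $E\asymp\Delta$.

Next we show that $\rho\lesssim W$. Take an optimal permutation $\pi$, and let the cost of a cycle be the sum of $d(z_i,-z_{\pi(i)})$ over it. The total cost is at most $W/2$. Pair off consecutive indices in each cycle; one index is left over in each odd cycle. Such a cycle costs at least $1$, since the path $z_i,-z_{\pi(i)},z_{\pi^2(i)},\dots$ ends at $-z_i$. So we can afford to pair the leftover indices arbitrarily, leaving at most one. Now move one point of each pair to the antipode of the other. The total displacement is at most $W$, and the resulting configuration $Y$ has $|S_Y|\le1$, so it is a maximizer. Theorem \ref{tEucl} now gives $\rho\lesssim\Delta$.

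For the second bound, let $f$ be $1$-Lipschitz with $f(0)=0$ and $\int f\,d\nu=W$. For $k\ge0$,
\[
W=\int(f-f*\varphi_k)\,d\nu+\sum_{j=0}^{k-1}\int(f-f*\psi_j)\nu_{j+1}+\int f\nu_0\lesssim Nr_k+\sum_{j=0}^kr_j\|\nu_j\|_1 .
\]
The support of $\nu_j$ has volume $\lesssim r_j$, so Lemma \ref{sums} gives $r_j\|\nu_j\|_1\lesssim r_j^{(1-d)/2}\sqrt E$. If $d\ge2$, we sum and take $r_k\asymp(E/N^2)^{1/(d+1)}$. If $d=1$, then $2\nu$ is the derivative of a rotated copy of $S_Z$ along the circle, so $W\lesssim\int|S_Z|\,d\sigma\lesssim\sqrt\Delta$.

(ii) Let $m,M\ge1$ be integers with $2mM\le N$, and let $0<h\le c_dM^{-1/d}$. Choose $p_i,q_i\in\sph$, $1\le i\le M$, with $d(p_i,q_i)=h$ and such that the $4M$ points $\pm p_i,\pm q_i$ are $h$-separated. Given signs $\varepsilon_i$, let $Z$ consist of $m$ copies of each of the points $\varepsilon_ip_i$ and $-\varepsilon_iq_i$, completed by antipodal pairs. By \eqref{stol}, the mean of $\Delta(Z)$ over all signs is $2m^2Mh$. Choose signs for which $\Delta(Z)$ is at most this value.

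There is an odd function, $1$-Lipschitz for the metric $d$, which equals $h/2$ at the $2M$ chosen points. Its sum over a symmetric set vanishes, so $\rho(Z)\ge mMh$. If $t\le N^{1-1/d}$, take $m=1$, $M=N/2$ and $h=ct/N$. Otherwise take $M\asymp(N^2/t)^{d/(d+1)}$ with $M\le N/2$, $m=\lfloor N/(2M)\rfloor$ and $h=cM^{-1/d}$. In both cases the claim follows for small $c=c(d)$.

(iii) For $N=2$ we have $\rho=\Delta/2$, so we may assume that $n=d+1$ is large. Let $\mathcal C\subset\mathbb F_2^n$ be the kernel of a uniformly random $\lfloor n/2\rfloor\times n$ matrix. Let $Z$ consist of the vectors $n^{-1/2}((-1)^{x_1},\dots,(-1)^{x_n})$ with $x\in\mathcal C$; then $N=\#\mathcal C$ is even. For odd $m$ put
\[
T_m=\frac1N\sum_{i,j}t_{ij}^m=\sum_{x\in\mathcal C}\Big(1-\frac{2\operatorname{wt}(x)}n\Big)^m\ge0 .
\]
The expectation of $T_m$ is $1-2^{-\lfloor n/2\rfloor}$. There are at most $2^{0.47n}$ words of weight at most $n/10$. Hence, with probability tending to $1$, the code $\mathcal C$ has no word of weight at least $9n/10$, and $\mathcal C^\perp$ has no nonzero word of weight at most $n/10$.

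The first property gives $t_{ij}>-\frac45$ for all $i,j$, so $\rho(Z)\ge cN$. The second gives $T_m=0$ for odd $m\le n/10$, as one sees by expanding the power into characters. By Markov's inequality, some code with both properties satisfies $\sum_{m\text{ odd}}m^{-3/2}T_m=O(n^{-1/2})$. For this code $\Delta(Z)=O(N/\sqrt n)$, with an absolute constant.

(iv) Put $h=N^{-1/2}$. Let $z_j\in\mathbb S^2\subset\sph$ be the normalization of $(\cos t_j,\sin t_j,h\cos3t_j)$, where $t_j=2\pi j/N$. Consider $p_u(t)=u_1\cos t+u_2\sin t+hu_3\cos3t$. For almost every $u$, the set $\{p_u>0\}$ consists of at most three arcs of total length $\pi$, so $|S_Z(u)|\le6$. If $|(u_1,u_2)|>4h|u_3|$, it is a single arc and $|S_Z(u)|=1$. The other $u$ have measure $O(h^2)$, so $\Delta(Z)-\frac12=O(1/N)$.

Suppose that $\rho(Z)<c$ for a small $c$. Then $90\%$ of the points move by at most $10c/N$. No two of these become antipodal, since $d(z_i,-z_j)\gtrsim1/N$. By the classification of maximizers in \cite{BDM}, at least $80\%$ of the points $z_j$ lie within $10c/N$ of one great circle. For a unit vector $u\in\R^3$ orthogonal to that circle, we get $|p_u(t_j)|=O(1/N)$ at all these points. But $p_u$ has degree at most $3$ and $\|p_u\|_\infty\gtrsim N^{-1/2}$. So the set where $|p_u|=O(1/N)$ consists of boundedly many arcs whose total length tends to $0$, a contradiction for large $N$.
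\end{proof}

\section{Local maximizers}\label{Loc}

\begin{theorem}\label{tLoc}
For all $d\ge1$ and $N\ge1$, every local maximizer of $\sum_{i,j}d(z_i,z_j)$ on $(\sph)^N$ is a global maximizer.
\end{theorem}

\begin{proof}
Let $Z$ be a local maximizer, and regard $S=S_Z$ as a function on $\R^{d+1}$. For an invertible matrix $B$ put $F(B)=\mathbb E\,S(B^T\xi)^2$, where $\xi$ is a standard Gaussian vector. By \eqref{stol}, $F(B)$ is twice the deficit of the configuration $\{Bz_i/|Bz_i|\}$. So $F$ is continuous and has a local minimum at the identity $I$.

If $U$ is an independent, uniformly random orthogonal matrix, the law of $U^TB^TU\xi$ is rotation invariant. Hence the mean of $F(U^TBU)$ equals $F(I)$. Since $\|U^TBU-I\|=\|B-I\|$, it follows that $F$ is constant near $I$. In other words,
\[
\int_{\R^{d+1}}\big(S(x)^2-F(I)\big)e^{-x\cdot Mx/2}\,dx=0
\]
for all symmetric $M$ near $I$. Differentiating in $M$, we find that the even function $S^2-F(I)$ is orthogonal, for the Gaussian measure, to all even polynomials. Thus $|S|$ is almost everywhere equal to an integer $q$. If $q\le1$, then $Z$ is a global maximizer.

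Suppose that $q\ge2$. Being odd, $S$ jumps from $-q$ to $q$ across some hyperplane $z^\perp$. So for some $z\in Z$ the multiplicity of $z$ exceeds that of $-z$ by $q$. Move one copy of $z$ a distance $\varepsilon$ along a great circle. In either direction, the sum of its distances to the other copies of $\pm z$ grows by $(q-1)\varepsilon$. The sum of its distances to the remaining points is differentiable at $z$. One of the two directions therefore increases the total, a contradiction.
\end{proof}

\section{Appendix: local polynomial approximation}\label{App}

The following lemma was used in the proof of Lemma \ref{roots}. It is an instance of the standard description of Sobolev spaces by local polynomial approximation.

\begin{lemma}\label{approx}
Let $g$ be given by \eqref{defg}. For a dyadic cube $Q$, let $r_Q\gamma(Q)$ be the distance in $L^\infty(2KQ)$ from $g$ to the polynomials of degree at most $n$. Then $\sum_Qr_Q\gamma(Q)^2\lesssim s_R$.
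\end{lemma}

\begin{proof}
Let $g^{(j)}$ be the radial Littlewood--Paley piece of $g$ at frequencies $|\xi|\asymp1/r_j$, and let $h_v^{(j)}$ be the corresponding piece of $h_v$. For $v\in\Sigma$ and real $t$, the Fourier transform of $g^{(j)}$ at $\xi=tv$ has modulus $c|t|^{-n}|\widehat{h_v^{(j)}}(t)|$, and it vanishes off this double cone. Put $B_j=r_j^{-n-1}\|g^{(j)}\|_2^2$. Plancherel's theorem in polar coordinates gives
\[
\sum_jB_j\lesssim\int_\Sigma\|h_v\|_2^2\,dv\lesssim s_R .
\]
Since $g^{(j)}$ is band-limited, $\sum_{Q\in\cD_j}\sup_Q|\nabla^pg^{(j)}|^2\lesssim r_j^{1-2p}B_j$ for $p=0$ and $p=n+1$.

For $Q\in\cD_k$, approximate $g^{(j)}$ on $2KQ$ by $0$ if $j\ge k$, and by its Taylor polynomial of degree $n$ if $j<k$. Sum the squared errors over $Q\in\cD_k$ and divide by $r_k$. The result is $\lesssim2^{-(j-k)}B_j$ in the first case and $\lesssim2^{-(n+1)(k-j)}B_j$ in the second. As $g$ is bounded and Lipschitz, $\sum_jg^{(j)}$ converges to $g$ locally uniformly modulo constants. Therefore
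\[
\Big(\sum_{Q\in\cD_k}r_Q\gamma(Q)^2\Big)^{1/2}\lesssim\sum_j2^{-|j-k|/2}B_j^{1/2},
\]
and Young's convolution inequality finishes the proof.
\end{proof}

\end{document}
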